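\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Eval}{Eval}
\DeclareMathOperator{\negl}{negl}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Adv}{Adv}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\pJ}{\mathsf{J}}
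\newcommand{\pD}{\mathsf{D}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\wq}{\omega_{\mathrm{q}}}
\newcommand{\wqc}{\omega_{\mathrm{qc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\bfseries Quantum soundness of multipartite compiled nonlocal games beyond finite convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The KLVY compiler turns a multi-prover nonlocal game into a single-prover protocol by encrypting the questions.
The best general result bounds the compiled score by the quantum value plus a negligible error, provided that a semidefinite hierarchy for the game converges at a finite level.
We show that this conclusion is false without a hypothesis on the game.
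We construct a fixed nine-player game whose tensor-product and commuting-operator values both equal $1/2$.
If quantum fully homomorphic encryption exists, then for every $\delta>0$ there is a secure scheme under which an efficient prover wins the compiled game with probability at least $1/2+\lambda^{-\delta}$, where $\lambda$ is the security parameter.
Assuming subexponential security, the excess can be made inverse polylogarithmic.
In the positive direction, we remove the convergence hypothesis for every game in which each encrypted player has two binary questions, with any number of players and an arbitrary last player.
For these games we prove soundness with respect to the tensor-product value, with a polynomial security loss that does not depend on the payoffs.
\end{abstract}

\section{Introduction}

In a nonlocal game, a verifier questions several players who may share entanglement but cannot communicate.
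The compiler of Kalai, Lombardi, Vaikuntanathan and Yang (KLVY)~\cite{KLVY} lets one device take all the roles.
The questions are sent one after another, all but the last under quantum homomorphic encryption (QHE)~\cite{Mah,Bra}.
The compiled game is \emph{quantum sound} if no efficient prover exceeds the quantum value of the original game by more than a negligible function of the security parameter $\lambda$.

Soundness was first proved for CHSH~\cite{NZ}, XOR games~\cite{XOR1,XOR2} and tilted CHSH~\cite{MPW}.
For general games, the compiled score is at most the commuting-operator value $\wqc$ in the limit $\lambda\to\infty$.
This was shown in~\cite{KMPSW} for two players and in~\cite{BLJS} for any number, without a rate.
Quantitative bounds for two players then came from variants of the Navascu\'es--Pironio--Ac\'in (NPA) hierarchy~\cite{NPA,Klep,CFNZ}.

The most general quantitative result, and our starting point, is due to Baroni, Klep, Leichtle, Renou, \v{S}upi\'c, Tendick and Xu~\cite{source}.
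For a $k$-player game $\cG$, an efficient prover $S$ and a level $n$ of their sequential hierarchy, it states that
\[
\omega_\lambda(\cG_\comp,S)\le \omega^n_{k\mathrm{seqNPA}}(\cG)+\negl_{S,n}(\lambda).
\]
This gives soundness with respect to $\wqc$ when the hierarchy converges at a finite level.
It gives soundness with respect to the tensor-product value $\wq$ when there is a flat optimal solution.

Whether all games are quantum sound was left open in~\cite{CFNZ,source}.
The hierarchies have known limits.
The NPA hierarchy need not converge finitely~\cite{Fan}, no single level is exact for all Bell inequalities with two binary measurements per party~\cite{Pak,Cha}, and sequential certificates can need much higher degree than standard ones~\cite{Wang}.
These results restrict a proof method, but none of them produces a cheating prover.
We answer the question in the negative, and we give a class of games for which the answer is positive regardless of any hierarchy.

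\subsection{Main results}

Our first result is a counterexample to quantum soundness.

\begin{maintheorem}\label{thm:A}
There is a nine-player nonlocal game $\cG^*$, with a rational question distribution, such that $\wq(\cG^*)=\wqc(\cG^*)=1/2$ and this value is attained in finite dimension.
Suppose that a secure QHE scheme for polynomial-size circuits exists.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For every $\delta>0$ there are a secure QHE scheme and a uniform efficient prover $S$ such that, for all large $\lambda$,
\[
\omega_\lambda(\cG^*_\comp,S)\ge \wqc(\cG^*)+\lambda^{-\delta}.
\]
\item If the given scheme is subexponentially secure, the same holds with $(\log\lambda)^{-C}$ in place of $\lambda^{-\delta}$, for some constant $C$.
\end{enumerate}
\end{maintheorem}

The game depends neither on $\lambda$ nor on the scheme.
So the finite-convergence hypothesis of~\cite{source} cannot be dropped.
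It also cannot be replaced by the existence of a finite-dimensional strategy attaining $\wqc$.
Moreover, the error in the asymptotic theorem of~\cite{BLJS} admits no inverse polynomial bound valid for all secure schemes.

Our second result removes the hypothesis for a natural class of games.
Write $\Adv_\lambda(s)$ for the best advantage of a circuit of size $s$, with quantum advice, in distinguishing encryptions of $0$ and $1$.

\begin{maintheorem}\label{thm:B}
Let $\cG$ be a $k$-player game in which each of the first $k-1$ players has two questions and two answers.
There is a constant $C$, depending only on $k$ and the alphabet sizes, with the following property.
If the prover $S$ and the algorithms $\Gen,\Enc,\Dec$ have size at most $s\ge2$ at parameter $\lambda$, then for every $\eps\in(0,1]$,
\[
\omega_\lambda(\cG_\comp,S)\le \wq(\cG)+6(k-1)\eps+\frac{C}{\eps}\Adv_\lambda\bigl((s/\eps)^C\bigr).
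\]
In particular, $\omega_\lambda(\cG_\comp,S)\le\wq(\cG)+\negl_S(\lambda)$ for every secure scheme and every efficient $S$.
\end{maintheorem}

For these games we thus obtain the strongest conclusion of~\cite{source} without flatness or finite convergence.
The class contains all Bell inequalities with two binary measurements per party.

\subsection{Methods and techniques}

\noindent\textbf{A Bell inequality about measured circuits.}
Run a circuit on $\ket{0\cdots0}$, measure some qubits, and give the result $\alpha$ to Alice.
Her system is classical, so she cannot be able to predict both $X$ and $Z$ on a remaining qubit.
We express this fact, for circuits of all sizes at once, as one Bell inequality.
The players hold a history state of a two-stack machine, and their score is a small reward for finishing a run minus a sum of squared errors.

The difficulty is that the errors must outweigh the reward for runs of every length and for all commuting-operator strategies.
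We achieve this by letting one player supply a discount factor.
An honest run of length $N$ still collects a reward of order $N^{-3}$.

\medskip\noindent\textbf{The attack.}
The compiled prover chooses the circuit after seeing Alice's encrypted question.
It takes the circuit that homomorphically measures half of an EPR pair in the basis named by that question.
Then $\alpha$ decrypts to a correct prediction for whichever basis was asked.
The prover passes every test and keeps the reward, without learning the question.

\medskip\noindent\textbf{Efficient certificates of unbounded degree.}
For Theorem~\ref{thm:B} we replace the encrypted rounds, one at a time, by actual players.
Each replacement is certified by an operator built from inverses of block tridiagonal matrices.
Its degree grows with the required precision, but it can be measured in polynomial time.

\medskip\noindent\textbf{Ideas from earlier work.}
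History states are due to Feynman and Kitaev~\cite{KSV}.
Inequalities of the form ``sum of squares minus a small reward'' were used for undecidability results in~\cite{MSZ,Fan}.
Distributing a Hamiltonian among players with an error-detecting code follows~\cite{FV,Ji,NV}, and our rounding isometry is that of~\cite{GH}.
We need this reduction to preserve positivity exactly, which takes an additional second-order estimate.

Our stacks use a variant of the isometric dilation of row contractions~\cite{Pop}.
Feeding a scheme its own code is in the spirit of~\cite{CGH}, and~\cite{DHRW} gives a counterexample for the related two-message classical compiler.
The recursion behind Theorem~\ref{thm:B} comes from Schur-complement proofs of the operator Fej\'er--Riesz theorem~\cite{DW}.
Block encodings were brought to compiled games in~\cite{NZ}.

\subsection{Further discussions}

\noindent\textbf{Scope.}
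Theorem~\ref{thm:A} uses a simple modification of the given scheme.
An inverse polynomial attack also applies, with no modification, to schemes that publish an encryption of their own key (Remark~\ref{rem:circular}).
We do not claim an attack on every scheme.
Theorem~\ref{thm:B} assumes security against quantum advice.
It complements~\cite{source}, which also treats games outside its class.

\medskip\noindent\textbf{Future directions.}
Adding idle players extends Theorem~\ref{thm:A} to every $k\ge9$.
The cases $2\le k\le8$ remain open.
Since our excess tends to zero, it also remains open whether a compiled prover can exceed $\wq$ by a constant.

\subsection{Outline of the manuscript}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:game} constructs $\cG^*$ and computes its value, without cryptography.
Section~\ref{sec:attack} gives the attack and proves Theorem~\ref{thm:A}.
Section~\ref{sec:binary} proves Theorem~\ref{thm:B} and can be read independently.

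\section{Preliminaries}\label{sec:prelim}

\subsection{Nonlocal games and compiled games}

A $k$-player game $\cG$ consists of finite alphabets, a distribution $\mu$ on question tuples $\vec x$, and a predicate $V(\vec x,\vec a)\in\{0,1\}$.
A \emph{model} assigns to each question of each player a projective measurement on a Hilbert space $\cH$, so that operators of different players commute.
A \emph{strategy} is a model together with a unit vector.
The value $\wqc(\cG)$ is the supremum of the winning probability over all strategies, and $\wq(\cG)$ is the supremum over finite-dimensional tensor-product strategies.
Allowing POVMs changes neither value.

An \emph{observable} of a player is a $\pm1$-valued function of the answer to one question.
In a model it is a Hermitian unitary.
A \emph{monomial} is a product of observables of distinct players, and a \emph{Bell operator} is a rational linear combination of monomials.

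\begin{definition}[QHE~\cite{KLVY}]
A QHE scheme consists of efficient algorithms $(\Gen,\Enc,\Eval,\Dec)$.
Keys and ciphertexts are classical, and $\Dec$ is deterministic.
It must be \emph{correct with auxiliary input}, in the following sense.
Let a circuit of polynomially bounded size take a message $m$ and one part of a bipartite state, and return a classical string.
Evaluating it on an encryption of $m$ and decrypting gives the same joint state of the output and the other part, up to a negligible trace distance that depends only on the size bound.

The scheme is \emph{secure} if it is IND-CPA secure against polynomial-size quantum circuits with quantum advice.
It is \emph{subexponentially secure} if, in addition, $\Adv_\lambda(2^{\lambda^\gamma})\le2^{-\lambda^\gamma}$ for some $\gamma>0$ and all large $\lambda$.
\end{definition}

Theorem~\ref{thm:A} also holds, with the same proof, when advice is classical.

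\begin{definition}[Compiled game]
In $\cG_\comp$ the verifier samples $\vec x$ from $\mu$.
In round $i<k$ it sends an encryption of $x_i$ under a fresh key and decrypts the reply to obtain $a_i$.
In round $k$ it sends $x_k$ and receives $a_k$ in the clear.
It accepts if $V(\vec x,\vec a)=1$.
The acceptance probability of a prover $S$ is denoted $\omega_\lambda(\cG_\comp,S)$.
The prover is \emph{efficient} if it has size $\poly(\lambda)$.
\end{definition}

\subsection{Block encodings}\label{sec:block}

Circuits may use arbitrary two-qubit gates.
An \emph{$(\alpha,s)$-block encoding} of an operator $Y$ is a unitary circuit $U$ of size $s$ with $\bra{0}U\ket{0}=Y/\alpha$, where $\ket0$ is a state of ancillas.
We use the following standard facts~\cite{GSLW}.
\begin{enumerate}[label=(F\arabic*),noitemsep]
\item A POVM element of a measurement of size $s$ has a $(1,O(s))$-block encoding.
\item Block encodings can be multiplied and linearly combined with polynomial overhead. The normalization is $\alpha_1\alpha_2$ for a product, and $\sum_i|c_i|\alpha_i$ for a combination with coefficients $c_i$.
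\item If $J\succeq\eps$ has an $(O(1),s)$-block encoding, then some operator within norm distance $\eps$ of $J^{-1}$ has an $(O(1/\eps),\poly(s,1/\eps))$-block encoding.
\item The Hadamard test on a block encoding of $Y$ has acceptance operator $\frac12+(Y+Y^*)/(4\alpha)$.
\end{enumerate}

\section{A Bell inequality for measured circuits}\label{sec:game}

We first describe five players coupled to a trusted register.
We then replace that register by four more players.
Throughout this section, implied constants do not depend on the model or on any vector.

\subsection{A two-stack machine}

The control register is $\cC=(\mathbb C^2)^{\otimes4}$, and $X_1,Z_1$ are the Pauli matrices on its first qubit.
Let $\mathcal U$ consist of the permutations of the four qubits, the NOT gate on qubit~2, the tensor product of Hadamard gates on qubits 2 and~3, and the Toffoli gate on qubits 2,~3,~4.
All these matrices are rational and orthogonal.
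The set of \emph{moves} is
\[
\Sigma=\mathcal U\cup\{\mathrm{push}_\pL,\mathrm{pop}_\pL,\mathrm{push}_\pR,\mathrm{pop}_\pR,\mathrm{out}_0,\mathrm{out}_1\}.
\]
The \emph{instruction} $[\sigma]$ of a move $\sigma$ is $\sigma$ itself, except that $[\mathrm{out}_0]=[\mathrm{out}_1]=\mathrm{out}$.
There is one more instruction, called $\mathrm{end}$.

A player \emph{supplies a unitary} if two binary questions are reserved for it.
The unitary is then the product of their observables.
The five players are as follows.
\begin{itemize}[noitemsep]
\item The first player $\pA$ has a question whose answer is an instruction $i$, with projections $\Pi^\pA_i$. It supplies a unitary $U^\pA_\sigma$ for each move. It also has two binary questions $x_X,x_Z$ with observables $A_X,A_Z$, and an idle question $x_0$.
\item The work stacks $\pL,\pR$ and the journal $\pJ$ have alphabets $\Sigma_\pL=\Sigma_\pR=\{0,1,\bot\}$ and $\Sigma_\pJ=\Sigma\cup\{\bot\}$. Each $j\in\{\pL,\pR,\pJ\}$ has a question with projections $\{\Pi^j_\sigma\}_{\sigma\in\Sigma_j}$ and supplies a unitary $U^j_\sigma$ for each $\sigma\in\Sigma_j$. Put
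\[
s^j_\sigma=\Pi^j_\sigma U^j_\sigma,\qquad d^j_\sigma=(1-\Pi^j_\sigma)U^j_\sigma .
\]
Informally, $s^j_\sigma$ pushes the symbol $\sigma$ and $d^j_\sigma$ measures a failure to do so.
\item The player $\pD$ has two binary questions with observables $B,B'$. Put $r=(B+B')^2/4$, so that $0\preceq r\preceq1$.
\end{itemize}

For $u\in\mathcal U$, $j\in\{\pL,\pR\}$ and $b\in\{0,1\}$, define operators on $\cC\otimes\cH$ by
\[
F_u=u,\qquad F_{\mathrm{push}_j}=\sum_{b\in\{0,1\}}\ket0\bra b_1\otimes s^j_b,\qquad F_{\mathrm{pop}_j}=F_{\mathrm{push}_j}^*,\qquad F_{\mathrm{out}_b}=\ket b\bra b_1 .
\]
One step of the machine and its initialization are
\[
T=\sum_{\sigma\in\Sigma}s^\pJ_\sigma F_\sigma U^\pA_\sigma\Pi^\pA_{[\sigma]},
\qquad
I\zeta=\ket{0000}\otimes s^\pL_\bot s^\pR_\bot s^\pJ_\bot\zeta .
\]
Consider the following equations in unknown vectors $\zeta\in\cH$ and $w,o\in\cC\otimes\cH$:
\begin{align}
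w&=I\zeta+rTw, \tag{E1}\\
o&=(1-r)\Pi^\pA_{\mathrm{end}}w, \tag{E2}\\
d^j_\sigma w&=0,\qquad d^j_\sigma\zeta=0\qquad(j\in\{\pL,\pR,\pJ\},\ \sigma\in\Sigma_j), \tag{E3}\\
o&=X_1A_Xo,\qquad o=Z_1A_Zo. \tag{E4}
\end{align}
Here $w$ is a discounted history of the machine and $o$ is its final configuration.
The \emph{residual} of an equation is the norm of the difference of its two sides.

\begin{proposition}\label{prop:machine}
In every model, if all residuals in (E1)--(E4) are at most $\eps$, then $\norm o=O(\eps)$.
\end{proposition}

\begin{proof}
\emph{Step 1: exact stacks.}
For each $j\in\{\pL,\pR,\pJ\}$, adjoin the $\ell^2$-space of finite words over $\Sigma_j$, with empty word $\Omega$.
Call the enlarged space $\hat\cH$ and identify $\cH$ with $\cH\otimes\Omega^{\otimes3}$.
Suppressing $j$ and the other two new factors, define
\[
\hat s_\sigma(v\otimes\Omega)=s_\sigma v\otimes\Omega+d_\sigma v\otimes\ket\sigma,
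\qquad
\hat s_\sigma(v\otimes\ket u)=v\otimes\ket{\sigma u}\quad(u\text{ nonempty}).
\]
We have $s_\sigma^*s_\tau=0$ for $\sigma\ne\tau$, and $s_\sigma^*s_\sigma+d_\sigma^*d_\sigma=1$.
Therefore
\begin{equation}\label{eq:cuntz}
\hat s_\sigma^*\hat s_\tau=\delta_{\sigma\tau}.
\end{equation}
The matrix entries of $\hat s^j_\sigma$ lie in the algebra of player $j$.
So operators of different players, and their adjoints, still commute.
For $v\in\cH$ we have $\hat s_\sigma^*v=s_\sigma^*v$ and $\norm{(\hat s_\sigma-s_\sigma)v}=\norm{d_\sigma v}$.

Define $\hat F_\sigma,\hat T,\hat I$ with $\hat s$ in place of $s$.
Each term of $T$ or $I$ contains at most one factor $s^j_\sigma$ or $(s^j_\sigma)^*$ for each $j$.
Replacing these commuting contractions one at a time and using (E3) gives
\begin{equation}\label{eq:hatE1}
\norm{w-\hat I\zeta-r\hat Tw}=O(\eps).
\end{equation}
By \eqref{eq:cuntz} for the journal, $\hat T^*\hat T=\sum_\sigma\Pi^\pA_{[\sigma]}\hat F_\sigma^*\hat F_\sigma$.
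Each $\hat F_{\mathrm{push}_j}$ is an isometry, so each $\hat F_\sigma$ is a contraction.
The projections $\hat F_{\mathrm{out}_0}$ and $\hat F_{\mathrm{out}_1}$ sum to $1$.
Hence $\norm{\hat T}\le1$.

\emph{Step 2: the reachable subspace.}
For a word $\pi=\sigma_t\cdots\sigma_1$ over $\Sigma$, possibly empty, let
\[
E_\pi=(\hat s^\pJ_{\sigma_t}\hat F_{\sigma_t})\cdots(\hat s^\pJ_{\sigma_1}\hat F_{\sigma_1})\hat I:\ \hat\cH\to\cC\otimes\hat\cH .
\]
Let $\cK$ be the closed span of the ranges of all $E_\pi$.
Operators of $\pA$ and $\pD$ commute with each $E_\pi$, so they preserve $\cK$.
It follows that $\hat T\cK\subseteq\cK$.

Write $\hat s_u$ for the product along a word $u$.
Induction on $t$, using \eqref{eq:cuntz}, gives a finite expansion
\[
E_\pi=\sum_{u,v\in\{0,1\}^*}\varphi_{\pi uv}\otimes\hat s^\pJ_{\pi\bot}\hat s^\pL_{u\bot}\hat s^\pR_{v\bot},\qquad\varphi_{\pi uv}\in\cC .
\]
Indeed, a push prepends a bit to $u$ or $v$, and a pop removes a bit or gives zero.
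Among words whose only $\bot$ is the last letter, none is a proper prefix of another.
So the isometries attached to distinct triples $(\pi,u,v)$ have orthogonal ranges.

Every $\varphi\in\cC$ satisfies $|\bra\varphi X_1\ket\varphi|+|\bra\varphi Z_1\ket\varphi|\le\sqrt2\norm\varphi^2$.
For a finite sum $y=\sum_\pi E_\pi\zeta_\pi$ we obtain
\begin{align*}
\bra y X_1A_X+Z_1A_Z\ket y
&=\sum_{\pi,u,v}\ \sum_{P\in\{X,Z\}}\bra{\varphi_{\pi uv}}P_1\ket{\varphi_{\pi uv}}\,\bra{\zeta_\pi}A_P\ket{\zeta_\pi}\\
&\le\sqrt2\sum_{\pi,u,v}\norm{\varphi_{\pi uv}}^2\norm{\zeta_\pi}^2=\sqrt2\norm y^2 .
\end{align*}
Thus every $y\in\cK$ satisfies
\begin{equation}\label{eq:nosteer}
\norm{(1-X_1A_X)y}^2+\norm{(1-Z_1A_Z)y}^2\ge(4-2\sqrt2)\norm y^2\ge\norm y^2 .
\end{equation}

\emph{Step 3: the discount.}
Let $\Gamma$ be the projection onto $\cK^\perp$.
It commutes with $r$ and with $\Pi^\pA_{\mathrm{end}}$.
The operator $T'=\Gamma\hat T\Gamma=\Gamma\hat T$ is a contraction commuting with $r$.
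Put $v=\Gamma w$.
Since $\Gamma\hat I=0$, equation \eqref{eq:hatE1} gives $\norm{(1-rT')v}=O(\eps)$.

The operators $f_t=(1-r)r^t$ are positive and $\sum_tf_t\preceq1$.
For unit vectors $y,z$, Cauchy--Schwarz gives
\[
\Bigl|\sum_{t<n}\bra yf_tT'^t\ket z\Bigr|\le\sum_{t<n}\norm{f_t^{1/2}y}\,\norm{f_t^{1/2}z}\le1 .
\]
We also have
\[
(1-r)v=\Bigl(\sum_{t<n}f_tT'^t\Bigr)(1-rT')v+f_nT'^nv,\qquad\norm{f_n}\le1/n .
\]
Letting $n\to\infty$ yields $\norm{(1-r)v}\le\norm{(1-rT')v}=O(\eps)$.
By (E2), $\norm{\Gamma o}=O(\eps)$.

Finally, $y=o-\Gamma o$ lies in $\cK$ and satisfies (E4) with residuals $O(\eps)$.
By \eqref{eq:nosteer}, $\norm y=O(\eps)$.
\end{proof}

\subsection{From equations to a Hamiltonian}

\begin{lemma}\label{lem:ham}
There are integers $m,K$ and an operator $H=\sum_xH_x$ on $\mathbb C^{2^m}\otimes\cH$, with $x$ ranging over the questions of $\pA$, such that the following hold.
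\begin{enumerate}[label=(\alph*),noitemsep]
\item Each $H_x$ is a fixed sum of terms $M\otimes O$, where $M$ is rational and symmetric and $O$ is $1$ or a single observable. Observables of $\pA$ that occur in $H_x$ belong to question $x$.
\item In every model $H\succeq0$, and $H$ vanishes on the last coordinate.
\item Let $(\zeta,w,o)$ solve (E1)--(E3) exactly. Then there is a vector $\xi$ with
\[
\bra\xi H_{x_0}\ket\xi=-\norm o^2,\qquad
\bra\xi H_{x_P}\ket\xi=K\norm{(1-P_1A_P)o}^2\quad(P=X,Z),
\]
and $\bra\xi H_x\ket\xi=0$ for all other $x$. The coordinates of $\xi$ are the components of $\zeta,w,o$, their images under fixed words in observables other than $A_X,A_Z$, and zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w$ and $o$ in components, and write each projection as $(1+O)/2$ for an observable $O$.
Then (E1)--(E3) are rational linear relations among vectors $O_l\cdots O_1\xi_i$, where $\xi_i$ is a component of an unknown.
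Introduce a new unknown for each partial product $O_t\cdots O_1\xi_i$ that occurs, and link it to the preceding one by an equation $\xi_p=O_t\xi_q$.
Equations (E1)--(E3) become relations among the unknowns with scalar coefficients.
The components of (E4) already have the form $\xi_p=O\xi_q$, with $O=\pm A_X$ or $\pm A_Z$.

Collect the unknowns into a vector $\xi$, and pad it to length $2^m$ with at least one unused coordinate.
The squared residual of $\xi_p=O\xi_q$ is the quadratic form of
\[
(\ket p\bra p+\ket q\bra q)\otimes1-(\ket p\bra q+\ket q\bra p)\otimes O .
\]
The squared residual of a scalar relation is the form of $M\otimes1$ with $M$ rational and symmetric.
Let $H'$ be the sum of all these operators.

Observables are unitary, so each residual of the original system is $O(\bra\xi H'\ket\xi^{1/2})$.
By Proposition~\ref{prop:machine} there is an integer $K$ with $H:=KH'-\Lambda\succeq0$, where $\Lambda$ projects onto the coordinates of $o$.
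If an equation contains an observable of $\pA$ with question $x$, put its whole contribution into $H_x$.
Put everything else, including $-\Lambda$, into $H_{x_0}$.
For (c), give each new unknown its intended value.
\end{proof}

\subsection{From the Hamiltonian to a game}

The real Pauli group on $m$ qubits consists of the matrices $\pm X(a)Z(b)$ with $a,b\in\mathbb F_2^m$.
Let $\cP$ be the set of its symmetric elements, namely those with $a\cdot b=0$.

We add four players $j=1,\dots,4$.
Each has a binary question for every pair $\pm g\in\cP\setminus\{\pm1\}$.
This defines observables $O^j_g$, with the conventions $O^j_{-g}=-O^j_g$ and $O^j_1=1$.
Put $O^{\neg j}_g=\prod_{l\ne j}O^l_g$.
Let $Q$ be the sum of $q^2$ over all $j$ and the following Hermitian operators $q$.
\begin{enumerate}[label=(T\arabic*),noitemsep]
\item For $g\in\cP$, include $O^j_g-O^{\neg j}_g$.
\item For commuting $g,h\in\cP$, player $j$ has a four-outcome question with commuting observables $R,R'$. Include $R-O^{\neg j}_g$, $R'-O^{\neg j}_h$ and $RR'-O^{\neg j}_{gh}$.
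\item For anticommuting $g,h\in\cP$, player $j$ has two binary questions with observables $D_\pm$. Include $D_++D_--\frac65O^{\neg j}_g$ and $D_+-D_--\frac85O^{\neg j}_h$.
\end{enumerate}
Since $(D_++D_-)^2+(D_+-D_-)^2=4$, the sum $Q$ is a Bell operator.

An operator of the form in Lemma~\ref{lem:ham}(a) expands as $H=\sum_gg\otimes h_g$, over $g=X(a)Z(b)\in\cP$, with Bell operators $h_g$.
Its \emph{encoding} is the Bell operator
\[
H^\enc=\sum_gO^1_g\,O^2_{X(a)}\,O^3_{Z(b)}\,h_g .
\]

The \emph{honest encoding} of a vector $\xi\in\mathbb C^{2^m}\otimes\cH$ distributes each of the $m$ qubits among the four players by
\[
\ket0\mapsto(\ket{0000}+\ket{1111})/\sqrt2,\qquad\ket1\mapsto(\ket{1100}+\ket{0011})/\sqrt2 .
\]
The honest measurements are $O^j_g=g$, $(R,R')=(g,h)$ and $D_\pm=(3g\pm4h)/5$.
Every $g^{\otimes4}$ stabilizes this code, so $\langle Q\rangle=0$.
The logical operator of $g=X(a)Z(b)$ is
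\[
\bar g=g\otimes X(a)\otimes Z(b)\otimes1 .
\]
Hence $\langle H_x^\enc\rangle=\bra\xi H_x\ket\xi$ for every $x$.
Note that $\bar g$ commutes with every $h^{\otimes4}$.
Also, $g\mapsto\bar g$ extends to a $*$-homomorphism of matrix algebras, on the whole space of the four players.

\begin{lemma}\label{lem:code}
For the operator $H$ of Lemma~\ref{lem:ham}, there is an integer $K'$ such that $K'Q+H^\enc\succeq0$ in every model of the nine players.
\end{lemma}

\begin{proof}
Fix a unit vector $\psi$ and put $\eps^2=\bra\psi Q\ket\psi$.
Write $u\approx v$ for $\norm{u-v}=O(\eps)$.
We must show that $\bra\psi H^\enc\ket\psi\ge-O(\eps^2)$.

\emph{Step 1: Pauli relations.}
Fix $j$ and write $O_g=O^j_g$ and $O'_g=O^{\neg j}_g$.
In (T3), put $R=\frac56(D_++D_-)$ and $R'=\frac58(D_+-D_-)$.
In both (T2) and (T3), the operators $R,R'$ commute or anticommute exactly as $g,h$ do.
Moreover,
\[
O_gO_h\psi\approx O'_hO_g\psi\approx O'_hR\psi=RO'_h\psi\approx RR'\psi ,
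\]
and likewise $O_hO_g\psi\approx R'R\psi$.
So $O_g,O_h$ commute or anticommute on $\psi$ as $g,h$ do, up to $O(\eps)$.
For commuting $g,h$ we also get $O_gO_h\psi\approx O_{gh}\psi$.

These relations may be used inside any word of bounded length.
Indeed, $O_{g_1}\cdots O_{g_l}\psi\approx O'_{g_l}\cdots O'_{g_1}\psi$, and the primed operators commute with those of player $j$.

Every $g\in\cP$ is, up to sign, a product of pairwise commuting factors of the forms $X_i$, $Z_i$ and $X_iZ_l$ with $i\ne l$.
To see this, pair up the positions with $a_i=b_i=1$, and use $(X_iZ_l)(X_lZ_i)$ for each pair.
Define unitaries
\[
f(\pm X(a)Z(b))=\pm\prod_iO_{X_i}^{a_i}\prod_iO_{Z_i}^{b_i}.
\]
Splitting $O_g$ into single-qubit factors and reordering gives $f(h)O_g\psi\approx f(hg)\psi$, for all $g\in\cP$ and all $h$ in the Pauli group.

\emph{Step 2: rounding.}
For a Pauli matrix $h$, let $\ket h$ be the result of applying $h\otimes1$ to $m$ EPR pairs.
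Up to sign, these are $4^m$ orthonormal vectors.
Put
\[
V_j=2^{-m}\sum_hf(h)\otimes\ket{h^{-1}},
\]
with one term for each pair $\pm h$.
The term does not depend on the sign, and $V_j$ is an isometry.
Substituting $h\mapsto hg^{-1}$ gives $V_jO_g\psi\approx g^{(j)}V_j\psi$, where $g^{(j)}$ acts on the first $m$ new qubits of player $j$.

The entries of $V_j$ lie in the algebra of player $j$.
Replace $\psi$ by $V_1V_2V_3V_4\psi$, and replace $O^j_g$ by the Hermitian unitary $V_jO^j_gV_j^*+1-V_jV_j^*$.
This preserves commutation between players and the expectation of $H^\enc$.
We now have $O^j_g\psi\approx g^{(j)}\psi$, and by (T1) also $g^{\otimes4}\psi\approx\psi$, for all $g\in\cP$.

\emph{Step 3: first-order errors cancel.}
Fix $g$, and let $P_1,P_2,P_3$ be the first three factors of $\bar g$.
Write the corresponding observables as $P_j+\delta_j$, so that $\delta_j\psi\approx0$.
Expand $h_g\prod_j(P_j+\delta_j)$.
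A term containing at least two of the $\delta_j$ has expectation $O(\eps^2)$, since one of them can be moved to each side.

A term containing exactly one has the form $\delta_jN$ with $N=h_g\prod_{i\ne j}P_i$.
Let $P'_j$ apply the Pauli matrix of $P_j$ at each of the other three players, so that $P_jP'_j\psi\approx\psi$.
Then
\[
\bra\psi\delta_jN\ket\psi=\bra\psi\delta_jP_j\,NP'_j\ket\psi+O(\eps^2).
\]
The operator $NP'_j$ is Hermitian, because $P_jP'_j$ commutes with $\bar g$.
It also commutes with $\delta_j$ and $P_j$.
From $(P_j+\delta_j)^2=1$ we get $\delta_jP_j+P_j\delta_j=-\delta_j^2$.
The left side above is real, so taking real parts gives
\[
\bra\psi\delta_jN\ket\psi=-\tfrac12\bra\psi\delta_j\,NP'_j\,\delta_j\ket\psi+O(\eps^2)=O(\eps^2).
\]

Therefore $\bra\psi H^\enc\ket\psi=\bra\psi\sum_g\bar g\otimes h_g\ket\psi+O(\eps^2)$.
The operator on the right is the image of $H\succeq0$ under a $*$-homomorphism, so it is positive.
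\end{proof}

Put $\mathbf B_{x_0}=K'Q+H_{x_0}^\enc$, and $\mathbf B_x=H_x^\enc$ for $x\ne x_0$.
List the terms of all the $\mathbf B_x$ as $\beta_tm_t$, where $\beta_t\neq0$ is rational and $m_t$ is a monomial.
Let $x(t)$ record the operator $\mathbf B_x$ from which term $t$ came.

\begin{definition}[The game $\cG^*$]
The verifier picks $t$ with probability $|\beta_t|/\norm\beta_1$ and sends $x(t)$ to $\pA$.
Every other player receives the question of its observable in $m_t$ if it has one.
Otherwise it receives the label $t$, and its answer is ignored.
The verifier accepts if $m_t$, evaluated on the answers, equals $-\operatorname{sign}\beta_t$.
\end{definition}

Each $m_t$ involves at most one of the five machine players.
So some player always receives $t$, and the predicate is a function of the questions and answers.
The winning probability is
\begin{equation}\label{eq:score}
\frac12-\frac1{2\norm\beta_1}\sum_x\langle\mathbf B_x\rangle ,
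\end{equation}
where $\langle\mathbf B_x\rangle$ depends only on plays in which $\pA$ is asked $x$.

\begin{proposition}\label{prop:value}
$\wq(\cG^*)=\wqc(\cG^*)=1/2$, and a finite-dimensional strategy attains this value.
\end{proposition}

\begin{proof}
The upper bound is Lemma~\ref{lem:code}.
For equality, take any finite-dimensional tensor-product model of the five machine players.
Use the honest encoding of a unit vector supported on the last coordinate.
\end{proof}

\section{Failure of quantitative quantum soundness}\label{sec:attack}

\subsection{The encryption scheme}

Fix a secure QHE scheme and an efficiently computable function $\nu=\nu(\lambda)$, with $\nu\to\infty$ and $\nu\le\lambda$ for large $\lambda$.
For a message $m$ with first bit $m_1$, define
\begin{equation}\label{eq:scheme}
\Enc'_\sk(m)=\bigl(\Enc_\sk(m,\kappa),\ \Enc_\kappa(m_1)\bigr),\qquad\kappa\leftarrow\Gen(1^\nu)\text{ fresh}.
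\end{equation}
Key generation is unchanged.
Evaluation and decryption use the first component and ignore $\kappa$, so correctness is inherited.

\begin{lemma}\label{lem:secure}
The scheme \eqref{eq:scheme} is secure if $\nu=\lceil\lambda^\theta\rceil$ with $0<\theta\le1$.
If the original scheme is subexponentially secure with exponent $\gamma$, then \eqref{eq:scheme} is also secure for $\nu=\lceil(\log\lambda)^{2/\gamma}\rceil$.
\end{lemma}

\begin{proof}
By security for $\sk$, the first component of the challenge may be replaced by an encryption of zeros.
The reduction answers encryption queries by sampling the inner keys itself.
The challenge key $\kappa$ then occurs only in $\Enc_\kappa(m_1)$.
Replacing $m_1$ by $0$ changes the acceptance probability by at most $\Adv_\nu(\poly(\lambda))$.
This is negligible in $\lambda$ in both cases.
\end{proof}

Encode the questions of $\pA$ as strings whose first bit is $1$ exactly for $x_X$.

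\subsection{The strategy attached to a ciphertext}

\begin{proposition}\label{prop:honest}
For every key $\kappa$ at parameter $\nu$ and every encryption $c$ of a bit under $\kappa$, there is a tensor-product strategy for $\cG^*$ with the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Given $c$ alone, the state and all measurements other than $A_X,A_Z$ can be implemented with negligible error in time $\poly(\lambda)$. The measurements $A_X,A_Z$ are efficient given $\kappa$ as an additional input.
\item $\langle\mathbf B_{x_0}\rangle\le-1/\poly(\nu)$, and $\langle\mathbf B_x\rangle=0$ for $x\notin\{x_0,x_X,x_Z\}$.
\item If $c$ encrypts $1$, then $\langle\mathbf B_{x_X}\rangle\le\negl(\nu)$. If $c$ encrypts $0$, then $\langle\mathbf B_{x_Z}\rangle\le\negl(\nu)$.
\end{enumerate}
The bounds in (b) and (c) depend only on the original scheme.
\end{proposition}

\begin{proof}
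\emph{The circuit.}
Let $C_0$ take a bit and a qubit, measure $X$ on the qubit if the bit is $1$ and $Z$ otherwise, and output the result.
Prepare an EPR pair on qubits $q,q'$.
Run $\Eval$ for $C_0$ on $c$ and $q'$, and call its classical output $\alpha$.
The two halves of an EPR pair agree in both bases.
So by correctness, $\Dec_\kappa(\alpha)$ predicts a measurement of $q$ in the encrypted basis, except with probability $\negl(\nu)$.

Defer all measurements and compile the circuit over NOT, Hadamard and Toffoli gates.
By~\cite{Shi,Aha} and the Solovay--Kitaev theorem, this can be done in time $\poly(\nu)$ while changing these statistics by at most $2^{-\nu}$.
The result is a unitary circuit on $\ket{0\cdots0}$, with $c$ hardwired.

\emph{The program.}
The machine can run this circuit.
Pushing the first control qubit while it is $\ket0$ creates a fresh qubit.
A pop from one stack followed by a push to the other moves along the stored qubits.
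Operands are held in control qubits 2,~3,~4, and a single Hadamard gate is applied with the help of a spare qubit.

After the circuit, apply $\mathrm{out}$ to each bit of $\alpha$, and move $q$ to the first control qubit.
This gives instructions $i_0,\dots,i_{N-1}$ and $i_N=\mathrm{end}$, with $2\le N\le\poly(\nu)$.
Every pop moves a stored qubit into a control qubit that is in state $\ket0$.

\emph{The model.}
Each stack $j$ consists of $N+2$ cells with values in $\Sigma_j$, which we identify with a cyclic group.
The unitary $U^j_\sigma$ rotates the last cell to the front and adds $\sigma$ to it.
The projection $\Pi^j_\sigma$ tests whether the front cell holds $\sigma$.

Player $\pA$ holds a counter modulo $N+1$ and a register for $\alpha$.
Put $\Pi^\pA_i=\sum_{t:i_t=i}\ket t\bra t$.
Each $U^\pA_\sigma$ increments the counter, and $U^\pA_{\mathrm{out}_b}$ also pushes $b$ onto the register in the manner just described.
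Let $A_X=A_Z$ read $\alpha$ and return $(-1)^{\Dec_\kappa(\alpha)}$, with a failed decryption read as $0$.

To supply a unitary $U$, a player keeps one extra qubit in state $\ket0$.
It uses the observables $\ket0\bra1\otimes U+\ket1\bra0\otimes U^*$ and $X\otimes1$, whose product is $U\oplus U^*$.
Player $\pD$ holds a qubit, with $B,B'$ at the angle that makes $r$ the scalar $1-1/N$.

\emph{The state.}
Let $\zeta$ be the all-zero vector and $w_t=T^tI\zeta$.
For $t\le N$, the vector $w_t$ is the normalized configuration after $t$ instructions, with counter value $t$.
Also $Tw_N=0$.
No stack ever holds more than $N+1$ symbols, so its last cell is always zero and every push succeeds.
Hence
\[
w=\sum_{t=0}^Nr^tw_t,\qquad o=(1-r)r^Nw_N
\]
solve (E1)--(E3) exactly.
Take $\xi$ from Lemma~\ref{lem:ham}(c), and use the honest encoding of $\xi/\norm\xi$.

We have $1\le\norm\xi^2=O(N)$ and $1/(4N)\le\norm o\le1$.
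Therefore
\[
\langle\mathbf B_{x_0}\rangle=-\norm o^2/\norm\xi^2\le-\Omega(N^{-3}),
\]
and (b) follows.
If $c$ selects the basis $P$, then $\norm{(1-P_1A_P)w_N}^2$ is four times the probability of a wrong prediction.
This gives (c).

For (a), note that $\xi$ does not depend on $\kappa$.
Along the run, each instruction acts as an efficient unitary, so each $w_t$ can be prepared efficiently.
Thus $\xi$ is a combination, with bounded coefficients, of $O(N)$ vectors $Y\ket0$ in which $Y$ has a $(1,\poly(N))$-block encoding.
By (F2) and $\norm\xi\ge1$, one attempt prepares $\xi/\norm\xi$ with heralded success probability $\Omega(N^{-2})$.
After $\lambda N^2$ attempts the failure probability is negligible.
The measurements are efficient by their description.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The value of the game is given by Proposition~\ref{prop:value}.
Compile $\cG^*$ with the scheme \eqref{eq:scheme}, with $\pA$ as the first player.

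In the first round the prover receives $\Enc_\sk(x,\kappa)$ and an encryption $c$, under $\kappa$, of the first bit of $x$.
From $c$ it prepares the state of Proposition~\ref{prop:honest}.
It then homomorphically evaluates the circuit that, on input $(x,\kappa)$, performs the measurement of $\pA$ for question $x$.
In later rounds it performs the measurements of the other players, homomorphically where required.
This prover is uniform and efficient.

Fix the questions, $\kappa$ and $c$, and apply correctness with auxiliary input once for each encrypted round.
The decrypted answers are within $\negl(\lambda)$ of those of the strategy attached to $(\kappa,c)$.

Now evaluate \eqref{eq:score}.
The terms of $\mathbf B_{x_X}$ are played only when $\pA$ is asked $x_X$, and then $c$ encrypts $1$.
The terms of $\mathbf B_{x_Z}$ are played only when $c$ encrypts $0$.
Proposition~\ref{prop:honest} therefore gives
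\[
\omega_\lambda(\cG^*_\comp,S)\ge\frac12+\frac1{\poly(\nu)}-\negl(\nu)-\negl(\lambda)\ge\frac12+\nu^{-C_1}
\]
for large $\lambda$, where $C_1\ge1$ depends only on the original scheme.

For (i), we may assume $\delta\le1$ and take $\nu=\lceil\lambda^{\delta/(2C_1)}\rceil$.
For (ii), take $\nu=\lceil(\log\lambda)^{2/\gamma}\rceil$.
Both schemes are secure by Lemma~\ref{lem:secure}.\qed

\begin{remark}\label{rem:circular}
Suppose that a scheme encrypts bit by bit and that its ciphertexts include an encryption of the secret key, as in bootstrapping under circular security.
Then the prover already holds both components of \eqref{eq:scheme}, with $\kappa=\sk$ and $\nu=\lambda$.
The same proof gives an excess of $1/\poly(\lambda)$ for that scheme unchanged.
\end{remark}

\section{Quantitative quantum soundness for binary encrypted players}\label{sec:binary}

Fix $\eps\in(0,1]$ and put $n=\lceil1/\eps\rceil$.
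Let $R_0,R_1$ be the permutation matrices of the two perfect matchings of a cycle of length $2n+2$.
They are Hermitian unitaries, with spectral projections $P_{a|x}=(1+aR_x)/2$ for $a=\pm1$.

\subsection{An explicit certificate}

Let $M,W_0,W_1$ be Hermitian operators.
Let $J^x_l$ be the $l\times l$ block tridiagonal matrix with diagonal blocks $M$ and successive off-diagonal blocks $W_x,W_{1-x},W_x,\dots$.
When it is invertible, let $G^x_l$ be the top left block of its inverse.
Put $G^x_0=0$ and
\[
Y^x_l=W_xG^{1-x}_lW_x,\qquad\Delta=\frac1n\sum_{l=0}^{n-1}(Y^0_l-Y^1_l).
\]

\begin{lemma}\label{lem:schur}
Suppose that $1\otimes M+R_0\otimes W_0+R_1\otimes W_1\succeq\eps$.
Then $J^x_l\succeq\eps$ for $1\le l\le n+1$, and
\[
M+(-1)^x\Delta+\norm M/n\succeq\pm2W_x\qquad(x=0,1).
\]
\end{lemma}

\begin{proof}
Each $J^x_l$ is the compression of the given operator to $l$ consecutive vertices of the cycle.
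This proves the first claim.
The Schur complement formula gives $(G^x_{l+1})^{-1}=M-Y^x_l\succ0$ for $l\le n$.
In particular, $0\preceq Y^x_l\preceq M$.

Put $E=M-Y^{1-x}_l$, so that $Y^x_{l+1}=W_xE^{-1}W_x$.
The inequality $(E\mp W_x)E^{-1}(E\mp W_x)\succeq0$ reads
\[
M-Y^{1-x}_l+Y^x_{l+1}\succeq\pm2W_x .
\]
Average over $0\le l<n$, and use $Y^x_0=0$ and $Y^x_n\preceq\norm M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

We may read an invalid answer as a fixed valid one, since this only helps the prover.
Let $\cH_j$ be the prover's memory before round $j$.
For $j<k$, let $\Phi^j_{a|x}:B(\cH_{j+1})\to B(\cH_j)$ describe, in the Heisenberg picture, the following instrument: sample a key, encrypt $x$, run round $j$ of the prover, and decrypt to obtain $a$.
The map $\Phi^j_x=\sum_a\Phi^j_{a|x}$ is unital.
Let $\{L_{a|x}\}$ be the POVMs of the last round.
For $1\le j\le k$, define
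\[
\mathbf C_j=\wq(\cG)-\sum_{\vec x,\vec a}\mu(\vec x)V(\vec x,\vec a)\,
\bigotimes_{i<j}P_{a_i|x_i}\otimes
\bigl(\Phi^j_{a_j|x_j}\circ\cdots\circ\Phi^{k-1}_{a_{k-1}|x_{k-1}}\bigr)(L_{a_k|x_k}).
\]
Then $\norm{\mathbf C_j}\le1$.
The operator $\mathbf C_k$ involves only tensor-product measurements, so $\mathbf C_k\succeq0$.
The expectation of $\mathbf C_1$ in the prover's initial state is $\wq(\cG)-\omega_\lambda(\cG_\comp,S)$.

It therefore suffices to prove, for $0\le\eta\le1$, that
\begin{equation}\label{eq:step}
\mathbf C_{j+1}\succeq-\eta\quad\Longrightarrow\quad
\mathbf C_j\succeq-\eta-6\eps-O(1/\eps)\Adv_\lambda(\poly(s,1/\eps)).
\end{equation}
Here constants depend only on $k$ and the alphabet sizes.

\emph{The operator inequality.}
Let $N_{a,x}$ be the coefficient of $P_{a|x}$, in the $j$th tensor factor, in the sum defining $\mathbf C_{j+1}$.
Define Hermitian operators $M_x,W_x$ by $M_x+aW_x=\wq(\cG)/2-N_{a,x}$ for $a=\pm1$.
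Extend $\Phi^j_{a|x}$ by the identity on the first $j-1$ factors.
Then
\[
\mathbf C_{j+1}=\sum_x(1\otimes M_x+R_x\otimes W_x),\qquad
\mathbf C_j=\sum_{x,a}\Phi^j_{a|x}(M_x+aW_x).
\]
Put $M=M_0+M_1+\eta+\eps$.
Since $M_0+M_1$ is a diagonal block of $\mathbf C_{j+1}$, we have $\norm M\le3$.
Lemma~\ref{lem:schur} applies and gives $aW_x\succeq-\frac12(M+(-1)^x\Delta+3\eps)$.
With $\Theta=\frac12(M_0-M_1-\Delta)$, this becomes
\[
M_x+aW_x\succeq(-1)^x\Theta-\tfrac12(\eta+4\eps).
\]
Applying the positive maps $\Phi^j_{a|x}$ and summing gives
\begin{equation}\label{eq:lower}
\mathbf C_j\succeq(\Phi^j_0-\Phi^j_1)(\Theta)-\eta-4\eps .
\end{equation}

\emph{The distinguisher.}
A circuit that generates its own keys can run all rounds after round $j$, including decryption.
By (F1) and (F2), the operators $M_x$, $W_x$ and $J^x_l$ thus have $(O(1),\poly(s,1/\eps))$-block encodings.
By (F3) and (F2), $\Theta$ is within $\eps$ of an operator with an $(O(1/\eps),\poly(s,1/\eps))$-block encoding.

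Give a distinguisher, as advice, any state on the first $j-1$ factors and $\cH_j$.
It runs round $j$ of the prover on its challenge ciphertext, discards the reply, and performs the Hadamard test (F4).
Since the advice is arbitrary,
\[
\norm{(\Phi^j_0-\Phi^j_1)(\Theta)}\le2\eps+O(1/\eps)\Adv_\lambda(\poly(s,1/\eps)).
\]
Together with \eqref{eq:lower}, this proves \eqref{eq:step}.
Applying \eqref{eq:step} for $j=k-1,\dots,1$, with $\eta$ capped at $1$, gives the bound of the theorem.

Finally, let $S$ be efficient and the scheme secure.
For each constant $d>0$, the choice $\eps=\lambda^{-d}$ bounds the excess over $\wq(\cG)$ by $6k\lambda^{-d}+\negl(\lambda)$.
As $d$ is arbitrary, the excess is at most negligible.\qed

\end{document}
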